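# DG-enhanced weighted Hecke and KLRW algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the DG-enhanced Brundan–Kleshchev–Rouquier isomorphism of Maksimau and Vaz to Hecke and KLR algebras with any number of red strands and any weighting. The isomorphisms hold over every commutative ring, with a localization in place of the completion. We also prove that these DG-algebras have homology only in degree zero. On the KLR side this holds for every quiver, loops allowed, and every generic stability condition. Consequently, the corresponding steadied quotients are free over the integers and have projective resolutions of length equal to the number of black strands.

## 1 Introduction

The isomorphism of Brundan–Kleshchev [BK] and Rouquier [Ro] relates affine Hecke algebras of type $A$ to the KLR algebras of [KL, Ro]. It has since been extended in two directions. Adding red strands gives higher level Hecke algebras and KLRW algebras [W1, W3, MS]. Adding a weighting gives weighted Hecke and KLR algebras [W2, W3], which include affine Schur algebras up to Morita equivalence. With both additions, the cyclotomic quotients describe cyclotomic $q$-Schur algebras and categories $\mathcal O$ of cyclotomic Cherednik algebras [W3, W4].

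Naisse and Vaz [NV] resolved cyclotomic KLR algebras by DG-algebras with an odd generator, the floating dot. Red strands were added in [LNV, DN]. Maksimau and Vaz [MV] found the Hecke counterpart without red strands or weighting. Over an algebraically closed field, they proved that the two DG-algebras have isomorphic completions. They then deduced from [NV] that their DG-algebra resolves the cyclotomic Hecke algebra.

**Questions 1.1.**

(a) Does the DG-enhanced isomorphism exist over an arbitrary ring, without completing, and for all levels and weightings?

(b) Are the DG-algebras still projective resolutions in this generality?

We show that both answers are yes. We use one family of algebras $A$ on $d$ black strands, which contains both the Hecke and the KLR algebras above. It has two DG-enhancements.

- For trivial weighting, the algebra $\mathcal A$ has one floating dot, whose differential is given by polynomials $g$. Without red strands, it specializes to the algebras of [MV, NV].
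- For any weighting and at least one red strand, the algebra $\mathcal W$ has a floating dot for each group of strands that can escape to infinity. The permitted directions of escape are set by a stability condition $\chi$, called a pressure. The cyclotomic case is $\chi=-1$.

Let $\mathsf H$ be a Hecke datum and $\mathsf R$ a KLR datum refining it (Section 4.1). Write $Z\subseteq Z_\nu$ for their central rings of symmetric polynomials, and let $\delta\in Z_\nu$ be the element (4.1).

**Theorem 4.3.** *Over any commutative ring, there are isomorphisms of DG-algebras*
$$Z_\nu[\delta^{-1}]\otimes_Z\mathcal A(\mathsf H)\simeq\mathcal A(\mathsf R)[\delta^{-1}],\qquad Z_\nu[\delta^{-1}]\otimes_Z\mathcal W(\mathsf H)\simeq\mathcal W(\mathsf R)[\delta^{-1}],$$
*the first for trivial weighting, and the second for any weighting and $\chi=-1$.*

Both main theorems of [MV] follow from the first isomorphism by completion. Question (b) is answered by the next two results, where admissibility is a condition satisfied by all monic polynomials.

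**Theorem 5.1.** *If $g$ is admissible, the homology of $\mathcal A$ is the cyclotomic quotient $A^g$, in degree $0$.*

**Theorem 5.2.** *If $\chi$ is generic, the homology of $\mathcal W$ is the steadied quotient $A^\chi$, in degree $0$. Moreover, $A^\chi$ has an explicit resolution of length $d$ by $A$-bimodules that are finitely generated projective on each side.*

It follows that these quotients are flat over the ground ring, and that Ext groups between $A^\chi$-modules can be computed over $A$ (Corollary 5.6).

Some cases were known. For the usual KLR and KLRW algebras, Theorem 5.1 is due to [NV, Theorem 4.4] and [LNV, Section 7]; the proof here is independent of theirs. Flatness is known for the usual cyclotomic Hecke and KLR algebras [AK, KK, W1]. For cyclotomic weighted KLRW algebras of particular finite and affine types, it follows from cellular bases [W4, MT]. Munasinghe and Webster [MW] treat other pressures by standard stratifications, for finite or affine type, trivial weighting and one red strand. Theorem 5.2 has none of these restrictions. To our knowledge, DG-enhanced isomorphisms were previously known only in the setting of [MV].

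We borrow several ideas. The description of $A$ by chambers and its basis are due to Webster [W2, W5], and we prove the basis theorem using divisibility conditions as in [GKV]. The comparison of localized polynomial representations is Rouquier's [Ro]; deformed versions appear in [HM, W3]. The algebra $\mathcal W$ is a relative form of Drinfeld's quotient [Dr], and the resolution of length $d$ is modelled on the duality complexes of [DL, Ka]. Exactness will come from the acyclicity lemma of Peskine and Szpiro [PS], which needs only the length of a complex and the finiteness of its homology.

### Plan of the paper

Section 2 introduces $A$, its parabolic subalgebras and its quotients. Section 3 constructs $\mathcal A$ and $\mathcal W$. The isomorphisms are proved in Section 4, and the homology is computed in Section 5.

## 2 Weighted versions of Hecke and KLR algebras

Fix a nonzero commutative ring $\Bbbk$, a finite set $I$ of labels, and $\nu\in\mathbb N[I]$ with $|\nu|=d\geq1$. Let $\operatorname{Seq}(\nu)\subseteq I^d$ be the set of sequences containing each $i$ exactly $\nu_i$ times.

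### 2.1 The rings $P$, $P_\nu$ and $L$

Set
$$P=\Bbbk[x_1,\dots,x_d],\qquad P_\nu=\bigoplus_{\mathbf i\in\operatorname{Seq}(\nu)}P1_{\mathbf i},\qquad \Delta=\prod_{r<s}(x_r-x_s),\qquad L=P_\nu[\Delta^{-1}].$$
The group $\mathfrak S_d$ permutes variables and labels simultaneously. Put $Z=P^{\mathfrak S_d}$ and $Z_\nu=P_\nu^{\mathfrak S_d}$. The *support* of $\sum c_ww\in L\rtimes\mathfrak S_d$ is the set of $w$ with $c_w\ne0$.

For families of polynomials $f=(f_i(u))$ and $\zeta=(\zeta_{ij}(u,v))$, write
$$f[r]=\sum_{\mathbf i}f_{i_r}(x_r)1_{\mathbf i},\qquad \zeta[r,s]=\sum_{\mathbf i}\zeta_{i_ri_s}(x_r,x_s)1_{\mathbf i}.$$
Let $\alpha_{ii}=u-v$, and $\alpha_{ij}=1$ for $i\ne j$. Let $\varepsilon_r$ be the sum of the $1_{\mathbf i}$ with $i_r=i_{r+1}$, and set
$$D_r=\alpha[r,r+1]^{-1}(s_r-\varepsilon_r).$$
Up to sign, these are the crossings of the KLR algebra of a quiver without arrows [KL, Ro]. They satisfy the braid relations, and $\mathrm{NH}=\bigoplus_wP_\nu D_w$ is a subring of $L\rtimes\mathfrak S_d$ containing $\mathfrak S_d$. In the Bruhat order,
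$$D_w\in\alpha_w^{-1}w+\sum_{v<w}Lv,\qquad\text{where}\quad \alpha_w=\prod_{r<s,\ w^{-1}(r)>w^{-1}(s)}\alpha[r,s].\tag{2.1}$$

### 2.2 The algebra $A$

We call $f(u)$ *admissible* if its image in $K[u]$ is nonzero for every homomorphism from $\Bbbk$ to a field $K$. We call $\zeta(u,v)$ *admissible* if $\zeta(u,c)$ and $\zeta(c,u)$ are nonzero in $K[u]$ for all such $K$ and all $c\in K$. The coefficients of an admissible polynomial generate the unit ideal, so it is not a zero divisor. A polynomial is *monic* if its leading coefficient in each variable is a unit of $\Bbbk$. Monic polynomials are admissible.

**Definition 2.1.** A *datum* consists of:

- a finite set of weights $\Theta\subset\mathbb R$ containing $0$, and admissible polynomials $\zeta^\vartheta_{ij}(u,v)$ for $\vartheta\in\Theta$ and $i,j\in I$;
- real numbers $\kappa_1<\dots<\kappa_\ell$, the positions of $\ell\geq0$ red strands, and admissible polynomials $f_{p,i}(u)$ for $1\le p\le\ell$ and $i\in I$.

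The weighting is *trivial* if $\Theta=\{0\}$.

Consider the following affine functions $\varphi$ on $\mathbb R^d$, each with an element $z_\varphi\in P_\nu$:
$$\varphi=t_s-t_r-\vartheta,\quad z_\varphi=\zeta^\vartheta[r,s]\quad(r\ne s);\qquad\qquad \varphi=t_r-\kappa_p,\quad z_\varphi=f_p[r].$$
Their zero sets are the *walls*, and the components of the complement are the *chambers*. Let $\mathrm{Ch}$ be the finite set of chambers on which $t_1<\dots<t_d$. Every chamber is uniquely $wa$ with $w\in\mathfrak S_d$ and $a\in\mathrm{Ch}$.

For chambers $a,b$, let $z(b,a)$ be the product of the $z_\varphi$ with $\varphi$ positive on $b$ and negative on $a$. Then
$$w(z(b,a))=z(wb,wa),\qquad z(c,a)\text{ divides }z(c,b)z(b,a).\tag{2.2}$$
The last two expressions are equal if no wall separates $b$ from both $c$ and $a$.

Let $\mathbb M=\operatorname{Mat}_{\mathrm{Ch}}(L\rtimes\mathfrak S_d)$, with diagonal idempotents $1_a$. We identify an element of $1_b\mathbb M1_a$ with its entry. Put $\tau_r=\zeta^0[r,r+1]D_r$.

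**Definition 2.2.** The algebra $A\subseteq\mathbb M$ is generated by the rings $P_\nu1_a$, the elements $z(b,a)\in1_b\mathbb M1_a$, and those elements $\tau_r1_a$ for which $t_r=t_{r+1}$ is the only wall separating $a$ from $s_ra$.

The ring $Z_\nu$ is central in $A$.

**The Hecke version.** Take one label, and let $\zeta=qu-v$ with $q\in\Bbbk^\times$, or $\zeta=u-v+1$ with $q=1$. For $\Theta=\{0\}$, $\zeta^0=\zeta$ and $\ell=0$, the operators $T_r=q+\tau_r$ are those of the faithful polynomial representations in [MV]. So $A$ is the affine $q$-Hecke algebra or the degenerate one. In the $q$-version one also inverts the central element $x_1\cdots x_d$. This is an exact operation, and we leave it implicit.

Adding red strands with $f_p=u-Q_p$ gives the higher level Hecke algebras. Taking instead $\Theta=\{0,\vartheta\}$, $\zeta^0=1$ and $\zeta^\vartheta=\zeta$ gives the weighted Hecke algebras of [W3].

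**The KLR version.** For a weighted quiver, let $\zeta_{ij}^\vartheta=(v-u)^n$, where $n$ counts the arrows $j\to i$ of weight $\vartheta$. Let each $f_{p,i}$ be a power of $u$. Up to orientation conventions and repetition of isomorphic idempotents, $A$ is the weighted KLRW algebra in its faithful polynomial representation [W2].

The proofs below use only Definition 2.2.

### 2.3 A basis of $A$

We call $\psi\in1_bA1_a$ *standard of type $w$* if $\psi1_{\mathbf i}=1_{w\mathbf i}\psi$ for all $\mathbf i$ and
$$\psi\in\frac{z(b,wa)}{\alpha_w}\,w+\sum_{v<w}Lv.$$
The generators $z(b,a)$ and $\tau_r1_a$ are standard of types $1$ and $s_r$.

**Lemma 2.3.** *Let $\psi\in1_cA1_b$ and $\psi'\in1_bA1_a$ be standard of types $v$ and $w$. If no wall separates $vb$ from both $c$ and $vwa$, then $\psi\psi'$ is standard of type $vw$.*

*Proof.* The hypothesis for the walls $t_r=t_s$ says that the lengths of $v$ and $w$ add. Hence $\alpha_{vw}=\alpha_v\,v(\alpha_w)$, and the products involving a lower term are supported below $vw$. The equality case of (2.2) gives the leading coefficient. ∎

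**Proposition 2.4.** *Let $a,b\in\mathrm{Ch}$.*

*(a) There are standard elements $\psi_w\in1_bA1_a$ of all types $w$, and any choice of them is a left and a right $P_\nu$-basis. An element supported on a lower set of the Bruhat order involves only the $\psi_w$ with $w$ in that set.*

*(b) The element $z(b,wa)w$ belongs to $1_bA1_a$ for every $w$.*

*Proof.* A generic line segment gives adjacent chambers $b=c_0,\dots,c_m=wa$ and crosses no wall twice. Write $c_j=w_ja_j$ with $a_j\in\mathrm{Ch}$. At each step, either $w_j=w_{j-1}$, or $w_j=w_{j-1}s_r$ and $a_j=a_{j-1}$. Take the generator $z(a_{j-1},a_j)$ in the first case and $\tau_r1_{a_j}$ in the second. By Lemma 2.3, their product $\psi_w$ is standard of type $w$.

To prove spanning and (b), first replace all coefficients of the polynomials of the datum, including the constant terms, by indeterminates over $\mathbb Z$. The construction of $A$ still makes sense. Now $P$ is factorial, and each component of $z(b,wa)$ is coprime to $\Delta$.

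Let $A'$ consist of the matrices whose $(b,a)$-entry lies in $\mathrm{NH}$ and has its coefficient of $w$ in $z(b,wa)L$, for all $b,a,w$. By (2.2) this is an algebra. It contains the generators of $A$.

Take $h=\sum p_vD_v\in1_bA'1_a$, and let $w$ be maximal with $p_w\ne0$. By (2.1) we have $p_w/\alpha_w\in z(b,wa)L$. Coprimality gives $p_w=p\,z(b,wa)$ with $p\in P_\nu$. Subtracting $p\psi_w$ removes the term $D_w$ and changes only lower terms. By induction, the $\psi_w$ span $1_bA'1_a$. Thus $A=A'$, which also proves (b).

Both conclusions survive specialization to $\Bbbk$. There the leading coefficients of the $\psi_w$ are not zero divisors, which gives independence and the assertion on supports. Any other standard family is therefore unitriangular with respect to this one. Finally, $\psi_wp-w(p)\psi_w$ is supported below $w$, so we also have a right basis. ∎

### 2.4 Parabolic subalgebras

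Let $\Sigma$ be the fan cut out by the hyperplanes $t_r=t_s$ and $t_r=0$. It is the Coxeter fan of type $A_d$, so it is simplicial. Its rays are generated by the vectors $\pm\omega_U$, where $\omega_U$ is the indicator vector of a nonempty set $U\subseteq\{1,\dots,d\}$. We identify rays with these generators.

A cone of $\Sigma$ is *dominant* if $t_1\le\dots\le t_d$ on it. Each cone is conjugate to a unique dominant cone $F$, whose stabilizer $\mathfrak S_F$ is a standard parabolic subgroup. For a chamber $c$, put $\operatorname{rec}(c)=\{\gamma\mid c+\mathbb R_{\ge0}\gamma\subseteq c\}$.

Following [MW], a *pressure* is a function $\chi\colon I\to\mathbb R$. A ray $\gamma$ is *$\mathbf i$-positive* if $\sum_r\chi(i_r)\gamma_r>0$. A cone is $\mathbf i$-positive if all its rays are. The pressure is *generic* if this sum is nonzero for all rays and all $\mathbf i\in\operatorname{Seq}(\nu)$. The constant pressure $-1$ is generic.

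For a dominant cone $F$, let $e_F$ be the sum of the $1_a1_{\mathbf i}$ such that $F\subseteq\operatorname{rec}(a)$ and $F$ is $\mathbf i$-positive. Define
$$A_F=\{h\in e_FAe_F\mid\text{all entries of $h$ are supported on }\mathfrak S_F\}.$$
For the zero cone, $e_F=1$ and $A_F=A$. By Proposition 2.4, the algebras $A$ and $A_F$ commute with change of the ground ring.

Let $b\in\mathrm{Ch}$ and $G\in\mathfrak S_dF$. Moving a point of $b$ far in a direction interior to $G$ leads to a chamber $b_G$. The sign of $\varphi$ on $b_G$ is that of its linear part $\bar\varphi$ on the interior of $G$, unless $\bar\varphi$ vanishes on $G$. In that case it is the sign of $\varphi$ on $b$.

Write $b_G=w_Gb^G$ with $b^G\in\mathrm{Ch}$. Since $G\subseteq\operatorname{rec}(b_G)$, we have $w_GF=G$ and $F\subseteq\operatorname{rec}(b^G)$. No wall parallel to $G$ separates $b$ from $b_G$, so $w_G$ is minimal in $w_G\mathfrak S_F$.

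**Lemma 2.5.** *For any standard elements $\sigma_{b,G}\in1_bA1_{b^G}$ of types $w_G$, the map*
$$\bigoplus_{G\in\mathfrak S_dF}1_{b^G}A_F\longrightarrow1_bAe_F,\qquad(h_G)\longmapsto\sum_G\sigma_{b,G}h_G,$$
*is bijective. For an element supported on a lower set of the Bruhat order, $h_G=0$ unless $w_G$ is in that set. Likewise, $e_FA1_b\simeq\bigoplus_GA_F1_{b^G}$ as left $A_F$-modules.*

*Proof.* Let $F\subseteq\operatorname{rec}(a)$ and $v\in\mathfrak S_F$, and let $\psi_v\in1_{b^G}A1_a$ be standard of type $v$. Both $\operatorname{rec}(b_G)$ and $\operatorname{rec}(w_Gva)$ contain $G$. So a wall separating $b_G$ from $w_Gva$ is parallel to $G$, and it does not separate $b_G$ from $b$.

By Lemma 2.3, $\sigma_{b,G}\psi_v$ is standard of type $w_Gv$. These products thus form a right basis of $1_bA1_a$. Multiply on the right by the sum of the $1_{\mathbf i}$ for which $F$ is $\mathbf i$-positive; this sum is $\mathfrak S_F$-invariant. Proposition 2.4 now gives the first two assertions. For the last, use standard elements of types $w_G^{-1}$ and multiply in the opposite order. ∎

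### 2.5 Cyclotomic and steadied quotients

An idempotent $1_a1_{\mathbf i}$ is *unsteady* if it occurs in $e_\gamma$ for some dominant ray $\gamma$. For $\ell\ge1$, the *steadied quotient* $A^\chi$ is the quotient of $A$ by the ideal these idempotents generate [W2].

For $\chi=-1$, only the rays $\gamma=-\omega_{\{1,\dots,k\}}$ contribute. We then write $e_k$ and $A_k$ for $e_\gamma$ and $A_\gamma$. If the weighting is also trivial, $e_k$ is the sum of the $1_a$ with $t_k<\kappa_1$ on $a$, and $e_k=1$ when $\ell=0$. In this setting, the *cyclotomic quotient* for a family $g=(g_i(u))$ is
$$A^g=A/A\,g[1]e_1\,A.$$

## 3 DG-enhanced versions of the algebra $A$

### 3.1 The algebra $\mathcal A$

In Sections 3.1 and 3.2 we take $\Theta=\{0\}$ and $\chi=-1$. For $d\ge2$, put
$$\tau=\tau_1e_2\in A,\qquad\beta=\varepsilon_1\frac{\zeta^0[2,1]-\zeta^0[1,2]}{x_1-x_2}\in P_\nu.$$

**Definition 3.1.** The graded algebra $\mathcal A=\bigoplus_k\mathcal A^k$ is generated by $A$ in degree $0$ and $\theta=e_1\theta e_1$ in degree $1$, subject to
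$$h\theta=\theta h\quad(h\in A_1),\qquad\theta^2=0,\qquad\tau\theta\tau\theta+\theta\tau\theta\tau=\beta\,\theta\tau\theta.\tag{3.1}$$
The last relation is omitted if $d=1$.

Suppose $\ell=0$. In the Hecke version $\beta=-q-1$, and the last relation becomes $T_1\theta T_1\theta+\theta T_1\theta T_1=(q-1)\theta T_1\theta$. For a quiver without loops, $\beta=0$. We thus recover the algebras $\mathcal H_d$, $\bar{\mathcal H}_d$ and $\mathcal R(\nu)$ of [MV].

Let $\mathfrak S_d$ permute odd variables $\eta_1,\dots,\eta_d$, and put
$$\mathbb M^\wedge=\operatorname{Mat}_{\mathrm{Ch}}\big((L\otimes\textstyle\bigwedge(\eta_1,\dots,\eta_d))\rtimes\mathfrak S_d\big).$$
The inclusion of $A$ extends to a homomorphism $\iota\colon\mathcal A\to\mathbb M^\wedge$ with $\iota(\theta)=\eta_1e_1$. Only the last relation needs checking. Write $\tau_1=ms_1+n$ with $m,n\in L$. Then $\eta_1\tau_1\eta_1=m\eta_1\eta_2s_1$. Its anticommutator with $\tau_1$ is $(n+s_1(n))m\eta_1\eta_2s_1$, and $n+s_1(n)=\beta$.

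For the ray $G=-\omega_{\{r\}}$, write $\sigma_{b,r}$ and $b^r$ for $\sigma_{b,G}$ and $b^G$. Here $w_G=s_{r-1}\cdots s_1$. If $1_be_1=1_b$, then $\sigma_{b,1}=1_b$. For such $b$ and $r\geq2$, the idempotent $1_{b^r}$ occurs in $e_2$, and Lemma 2.3 allows the choice
$$\sigma_{b,r}=h\tau,\qquad h\in1_bA_11_{b^r}\text{ standard of type }s_{r-1}\cdots s_2.\tag{3.2}$$
We make this choice and set $\phi_r=\sum_b\sigma_{b,r}\theta$. For $U=\{r_1<\dots<r_k\}$, put $\phi_U=\phi_{r_1}\cdots\phi_{r_k}$. Then $1_b\phi_U=1_b\phi_U1_{b(U)}$, where $b(U)=(\cdots(b^{r_1})\cdots)^{r_k}$.

**Proposition 3.2.** *The map $\iota$ is injective, and*
$$\bigoplus_{|U|=k}1_{b(U)}A\longrightarrow1_b\mathcal A^k,\qquad(h_U)\longmapsto\sum_U1_b\phi_Uh_U,$$
*is bijective. Each $\mathcal A^k$ is a finitely generated projective $A$-module on each side, and $\mathcal A^k=0$ for $k>d$.*

*Proof.* We begin with spanning. Lemma 2.5 gives $1_bA\theta=\sum_r1_b\phi_rA_1$. Hence the right $A$-module $1_b\mathcal A^k$ is generated by the monomials $1_b\phi_{r_1}\cdots\phi_{r_k}$ with arbitrary indices. By induction in the lexicographic order, increasing indices suffice once we prove
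$$1_b\phi_r\phi_s\in\sum_{r'<r}1_b\phi_{r'}\mathcal A^1\qquad\text{for }s\le r.\tag{3.3}$$
For $s=1$ the product is zero, so assume $s\ge2$.

Put $\xi=\theta\tau\theta$ and $A_{12}=A_1\cap A_2$. Lemma 2.3 and Proposition 2.4 give $A_2=A_{12}\oplus\tau A_{12}$. For $h\in A_{12}$, write $h\tau=h'+\tau h''$ accordingly. Then $h\xi=\theta h\tau\theta=\xi h''$. Since also $\tau\xi=\beta\xi-\xi\tau$, we obtain
$$A_2\xi\subseteq\xi A_2.\tag{3.4}$$

By (3.2), $1_b\phi_r\phi_s=\sigma_{b,r}h\xi$, where $\sigma_{b,r}h\in1_bAe_2$ is supported on $\mathfrak S_r$. Expand this element by Lemma 2.5. Only the rays $G=-\omega_{\{r',s'\}}$ with $r'<s'\le r$ occur. For these we may take $\sigma_{b,G}=\sigma_{b,r'}h'$, with $h'\in A_1$ standard of type $s_{s'-1}\cdots s_2$; this product is standard by the proof of that lemma. By (3.4), $1_b\phi_r\phi_s$ lies in the sum of the modules
$$\sigma_{b,r'}h'\xi A=1_b\phi_{r'}h'\tau\theta A.$$
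This proves (3.3).

We turn to independence. The entry of $\iota(1_b\phi_r)$ involves only $\eta_1,\dots,\eta_r$ and permutations in $\mathfrak S_r$. Its only term containing $\eta_r$ is $\eta_r\,c\,s_{r-1}\cdots s_1$, where $c\in L$ is not a zero divisor.

Order the $k$-element sets by comparing their largest elements, then their next largest, and so on. Write $\eta_U=\eta_{r_1}\cdots\eta_{r_k}$. In $\iota(1_b\phi_U)$, the variable $\eta_{r_k}$ can come only from the last factor, and the permutations in the earlier factors fix it. Induction on $k$ gives
$$\iota(1_b\phi_U)\in\eta_Uc_Uv_U+\sum_{V<U}\eta_V(L\rtimes\mathfrak S_d),$$
where $v_U\in\mathfrak S_d$ and $c_U\in L$ is not a zero divisor. If $U$ is the largest set with $h_U\ne0$, the coefficient of $\eta_U$ in $\iota(\sum_V1_b\phi_Vh_V)$ is therefore $c_Uv_Uh_U\ne0$.

This proves bijectivity and the injectivity of $\iota$. The same argument with products in the opposite order gives projectivity on the left. ∎

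### 3.2 The differential on $\mathcal A$

Let $g=(g_i(u))$ be any family of polynomials. The $L$-linear odd derivation $\eta_r\mapsto g[r]$ commutes with $\mathfrak S_d$ and has square zero. So it defines a differential on $\mathbb M^\wedge$. This differential preserves $\iota(\mathcal A)$, and Proposition 3.2 makes $\mathcal A$ a DG-algebra with
$$\partial(A)=0,\qquad\partial\theta=g[1]e_1,\qquad H_0(\mathcal A)=A^g.$$

### 3.3 The algebra $\mathcal W$

Now let the weighting and the pressure be arbitrary, and let $\ell\ge1$.

**Definition 3.3.** The DG-algebra $\mathcal W$ is generated by $A$ in degree $0$ and elements $\theta_\gamma=e_\gamma\theta_\gamma e_\gamma$ in degree $1$, one for each dominant ray $\gamma$. The relations and the differential are
$$h\theta_\gamma=\theta_\gamma h\quad(h\in A_\gamma),\qquad\partial(A)=0,\qquad\partial\theta_\gamma=e_\gamma.$$

The differential is well defined because $e_\gamma$ is the identity of $A_\gamma$. For $0\le n\le d$, set
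$$C^n=\bigoplus_{F\text{ dominant},\ \dim F=n}Ae_F\otimes_{A_F}e_FA.$$
Then $C^0=A$, and $\mathcal W$ is the tensor algebra of $C^1$ over $A$.

Order the dominant rays. If $F'$ is obtained from $F$ by deleting its $j$th ray, then $A_F\subseteq A_{F'}$. Map the summand for $F$ to the summand for $F'$ by $h\otimes h'\mapsto(-1)^{j-1}h\otimes h'$. This makes $C$ a complex of bimodules, and $H_0(C)=H_0(\mathcal W)=A^\chi$.

By Lemma 2.5, for $n>0$ the left module $C^n$ is a finite direct sum of modules $Ae$ with $e$ unsteady. The analogous statement holds on the right. In particular, all $C^n$ and all $\mathcal W^n$ are finitely generated projective on each side.

**Remark 3.4.** Floating dots for single strands do not suffice in the weighted case. Take the weighted Hecke version over $\mathbb Q$ with $d=2$, $q=-1$ and $\chi=-1$. Let $a$ be the chamber given by $0<t_2-t_1<|\vartheta|$ and $t_2<\kappa_1$. The divisibility conditions in the proof of Proposition 2.4 show that all elements of $1_aAe_1A1_a$ have coefficients in $(x_1+x_2)L$. So $1_a$ is unsteady but does not lie in $Ae_1A$.

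## 4 The isomorphism theorems

### 4.1 The localized Brundan–Kleshchev–Rouquier isomorphism

Let $\mathsf H$ be any datum with one label and polynomials $\zeta^\vartheta$, $f_p$, and let $g\in\Bbbk[u]$. A *refinement* is a datum $\mathsf R$ with label set $I$, the same weights and red positions, and a family $(g_i)$, together with factorizations
$$\zeta^\vartheta=\zeta^\vartheta_{ij}\tilde\zeta^\vartheta_{ij},\qquad f_p=f_{p,i}\tilde f_{p,i},\qquad g=g_i\tilde g_i.$$
When dealing with $\mathcal W$, take $g=g_i=\tilde g_i=1$. For example, over $\mathbb Z[q^{\pm1},Q_1,\dots,Q_\ell]$ any quiver without parallel arrows gives a refinement of the Hecke version: take $\zeta_{ij}=qu-v$ if there is an arrow $j\to i$, and $\zeta_{ij}=1$ otherwise.

Define
$$\delta=\Big(\sum_{\mathbf i}1_{\mathbf i}\prod_{r,s:\ i_r\ne i_s}(x_r-x_s)\Big)\prod_{\vartheta,\ r\ne s}\tilde\zeta^\vartheta[r,s]\ \prod_{p,r}\tilde f_p[r]\ \prod_r\tilde g[r]\ \in Z_\nu.\tag{4.1}$$
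Put $Z'=Z_\nu[\delta^{-1}]$. The ring $Z_\nu$ is isomorphic to the invariants of a Young subgroup in $P$, so it is free over $Z$. Hence $Z'$ is flat over $Z$.

**Lemma 4.1.** *Multiplication is an $\mathfrak S_d$-equivariant isomorphism $Z'\otimes_ZP\to P_\nu[\delta^{-1}]$.*

*Proof.* Both sides are free of rank $d!$ over $Z'$, so it suffices to prove surjectivity. Consider the monic polynomials
$$M_i(u)=\sum_{\mathbf i}1_{\mathbf i}\prod_{r:\ i_r=i}(u-x_r)\in Z_\nu[u].$$
Their pairwise resultants divide $\delta$. By the Chinese remainder theorem, there are $E_i\in Z'[u]$ congruent to $1$ modulo $M_i$ and to $0$ modulo the other $M_j$. Then $\prod_rE_{i_r}(x_r)=1_{\mathbf i}$, so the image contains every $1_{\mathbf i}$. ∎

Thus $Z'\otimes_Z\mathbb M(\mathsf H)=\mathbb M(\mathsf R)[\delta^{-1}]$, and similarly for $\mathbb M^\wedge$. By flatness, this matrix algebra contains both $Z'\otimes_ZA(\mathsf H)$ and $A(\mathsf R)[\delta^{-1}]$.

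**Proposition 4.2.** *These two subalgebras are equal. For $\chi=-1$ we also have $Z'\otimes_ZA_F(\mathsf H)=A_F(\mathsf R)[\delta^{-1}]$ for every dominant cone $F$.*

*Proof.* Both subalgebras contain $P_\nu[\delta^{-1}]1_a$. The elements $z(b,a)$ for the two data differ by a unit of $P_\nu[\delta^{-1}]$. For the remaining generators,
$$1_{\mathbf i}\tau_r^{\mathsf H}=\begin{cases}1_{\mathbf i}\,\tilde\zeta^0[r,r+1]\,\tau_r^{\mathsf R}&\text{if }i_r=i_{r+1},\\[3pt] 1_{\mathbf i}(x_r-x_{r+1})^{-1}\big(\tilde\zeta^0[r,r+1]\,\tau_r^{\mathsf R}-\zeta^0(x_r,x_{r+1})\big)&\text{if }i_r\ne i_{r+1}.\end{cases}$$
In each case the coefficient of $\tau_r^{\mathsf R}$ is a unit of $P_\nu[\delta^{-1}]1_{\mathbf i}$. This proves the first assertion.

The idempotents $e_F$ agree for the two data. The algebra $A_F$ is the kernel of the map on $e_FAe_F$ that takes the coefficients of all $w\notin\mathfrak S_F$. Kernels commute with flat base change, which proves the second assertion. ∎

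### 4.2 The DG-enhanced isomorphism theorem

**Theorem 4.3.** *Let $\mathsf R$ be a refinement of $\mathsf H$ over any commutative ring, and let $\chi=-1$. The identification in Proposition 4.2 extends to isomorphisms of DG-algebras*

*(a) $Z'\otimes_Z\mathcal A(\mathsf H)\simeq\mathcal A(\mathsf R)[\delta^{-1}]$ with $\theta\mapsto\tilde g[1]\theta$, if $\Theta=\{0\}$;*

*(b) $Z'\otimes_Z\mathcal W(\mathsf H)\simeq\mathcal W(\mathsf R)[\delta^{-1}]$ with $\theta_\gamma\mapsto\theta_\gamma$, if $\ell\ge1$.*

*Proof.* (a) By Proposition 3.2 and flatness, both algebras embed in $\mathbb M^\wedge(\mathsf R)[\delta^{-1}]$. Both images are generated by $A(\mathsf R)[\delta^{-1}]$ and $\eta_1e_1$. The substitution $\eta_r\mapsto\tilde g[r]\eta_r$ is invertible and $\mathfrak S_d$-equivariant. It therefore defines an automorphism of the matrix algebra, which maps this subalgebra onto itself. It intertwines the two differentials because $g(x_r)=\tilde g[r]\,g[r]$.

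(b) Tensor products of bimodules commute with extension of the central scalars. Proposition 4.2 therefore identifies the two bimodules $C^1$ and their maps to $C^0$. Hence it identifies their tensor algebras and the differentials. ∎

### 4.3 Completions

We now recover the theorems of [MV]. Let $\Bbbk$ be a field, $\Theta=\{0\}$, $\ell=0$ and $g=\prod_p(u-Q_p)$. Let $\Lambda_i$ be the multiplicity of $i$ as a root of $g$.

In the $q$-version, with $q\ne0,1$ and $I\subset\Bbbk^\times$, put $x_r1_{\mathbf i}=i_r(1+Y_r)1_{\mathbf i}$. Take $g_i=(1-u/i)^{\Lambda_i}$, and $\zeta_{ij}=-\zeta/j$ when $j=qi$. In the degenerate version, with $I\subset\Bbbk$, put $x_r1_{\mathbf i}=(i_r+Y_r)1_{\mathbf i}$. Take $g_i=(i-u)^{\Lambda_i}$, and $\zeta_{ij}=-\zeta$ when $j=i+1$. All other $\zeta_{ij}$ are $1$.

In the coordinates $Y_r$, the DG-algebra $\mathcal A(\mathsf R)$ is $(\mathcal R(\nu),d_\Lambda)$, and $\delta$ does not vanish at $Y=0$. Let $\widehat Z$ and $\widehat Z_\nu$ be the completions at this point. Then
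$$\widehat Z\otimes_ZP=\bigoplus_{\mathbf i}\Bbbk[[Y_1,\dots,Y_d]]1_{\mathbf i}=\widehat Z_\nu\otimes_{Z_\nu}P_\nu.$$
Taking invariants gives $\widehat Z=\widehat Z_\nu$. Extending scalars to this ring in Theorem 4.3(a) gives both isomorphisms of [MV].

## 5 The homology of $\mathcal A$ and $\mathcal W$

The datum is again arbitrary. We prove the following two theorems.

**Theorem 5.1.** *Let $\Theta=\{0\}$ and let all $g_i$ be admissible. Then $\mathcal A\to A^g$ is a quasi-isomorphism.*

**Theorem 5.2.** *Let $\ell\ge1$ and let $\chi$ be generic. Then $C\to A^\chi$ and $\mathcal W\to A^\chi$ are quasi-isomorphisms.*

Write $\bar A$ for $A^g$ or $A^\chi$ under the respective hypotheses.

### 5.1 Finiteness and acyclicity

**Lemma 5.3.** *If $\Bbbk$ is a field, or if all the polynomials involved are monic, then $\bar A$ is a finitely presented $\Bbbk$-module.*

*Proof.* Fix $b\in\mathrm{Ch}$ and $\mathbf i$. For a nonempty set $U$, let $G$ be the $\mathbf i$-positive ray among $\pm\omega_U$. Put $w=w_G$ and $a=b^G$. By Proposition 2.4(b), $A$ contains both factors in
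$$\big(1_{\mathbf i}\,z(b,wa)w\big)\big(z(a,w^{-1}b)w^{-1}\big)=z(b,b_G)z(b_G,b)1_{\mathbf i}1_b.$$
The product passes through the unsteady idempotent $1_a1_{w^{-1}\mathbf i}$, so it vanishes in $A^\chi$. For $A^g$, insert $g[1]e_1$ between the factors. This multiplies the result by $g[w(1)]$, and $w(1)\in U$.

In either case we obtain $p_U\in P$ with $p_U1_{\mathbf i}1_b=0$ in $\bar A$. The walls between $b$ and $b_G$ are not parallel to $\omega_U$. So $p_U$ is a product of factors of two kinds:

- $f_{p,i_r}(x_r)$ or $g_{i_r}(x_r)$, with $r\in U$;
- $\zeta^\vartheta_{i_ri_s}(x_r,x_s)$, with exactly one of $r,s$ in $U$.

Let $J\subseteq P$ be generated by all the $p_U$, and let $\mathfrak p\supseteq J$ be prime. Let $U$ be the set of $r$ for which $x_r$ is not integral over $\Bbbk$ in $P/\mathfrak p$. If $U\ne\varnothing$, some factor of $p_U$ vanishes in $P/\mathfrak p$. This makes some $x_r$ with $r\in U$ integral over the subalgebra generated by the $x_s$ with $s\notin U$. When $\Bbbk$ is a field, that subalgebra is a field, and the equation is nonzero by admissibility. This contradiction shows that $U=\varnothing$.

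Thus the multiplicative set of monic polynomials in $x_r$ meets every prime containing $J$. It therefore meets $J$. Taking a product over all $b$ and $\mathbf i$, we find monic polynomials $m_r(x_r)$ that vanish in $\bar A$.

Now $\bar A$ is a finitely presented $P$-module, being the cokernel of $\mathcal A^1\to A$ or $C^1\to A$. So it is finitely presented over $P/(m_1,\dots,m_d)$, which is free of finite rank over $\Bbbk$. ∎

We use two results from commutative algebra.

- **The acyclicity lemma** [PS, Lemme 1.8]. Let $0\to X^d\to\dots\to X^0$ be a complex of finite free modules over a Noetherian local ring of depth at least $d$. If its homology in positive degrees has finite length, then that homology is zero.
- **The fibre criterion** [EGA, 11.3.7]. Let $M\to N$ be a map of finitely presented $P$-modules, with $N$ flat over $\Bbbk$. If it is injective after tensoring with every residue field of $\Bbbk$, then it is injective and its cokernel is flat over $\Bbbk$.

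**Lemma 5.4.** *Let $X$ be a complex of finitely generated projective $P$-modules in degrees $0,\dots,d$. Suppose that $K\otimes_\Bbbk X$ has finite dimensional homology for every residue field $K$ of $\Bbbk$. Then $H_n(X)=0$ for $n>0$, and $H_0(X)$ is flat over $\Bbbk$.*

*Proof.* The localizations of $K[x_1,\dots,x_d]$ at maximal ideals have depth $d$. By the acyclicity lemma, $K\otimes X$ is exact in positive degrees. For $n\ge1$, the map $X^n/\partial X^{n+1}\to X^{n-1}$ is therefore injective on every fibre. Apply the fibre criterion. ∎

*Proof of Theorem 5.1.* By Propositions 2.4 and 3.2, $\mathcal A$ is a complex of finitely generated projective $P$-modules in degrees $0,\dots,d$. It commutes with change of the ground ring. Over a field, its homology is a finitely generated module over $H_0(\mathcal A)=A^g$, hence finite dimensional by Lemma 5.3. Lemma 5.4 applies. ∎

### 5.2 The complex $C$

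The preceding proof used the multiplication of $\mathcal A$ to make its homology an $A^g$-module. For $C$ we use the geometry of the chambers instead.

**Lemma 5.5.** *If $1_b1_{\mathbf i}$ is unsteady, then $1_b1_{\mathbf i}C$ is exact.*

*Proof.* Choose the elements $\sigma_{b,G}$ so that they depend only on the chamber $b_G$. Lemma 2.5 gives
$$1_b1_{\mathbf i}C^n=\bigoplus_G\sigma_{b,G}\otimes1_{b^G}1_{w_G^{-1}\mathbf i}A,$$
where $G$ runs over all $\mathbf i$-positive cones of dimension $n$. Order the summands first by the length of $w_G$, and then by the number of walls separating $b$ from $b_G$.

This defines a filtration by subcomplexes. Indeed, let $G=w_GF$, let $F'$ be a facet of $F$, and put $G'=w_GF'$. The corresponding component of the differential is computed by expanding $\sigma_{b,G}e_F$ using Lemma 2.5 for $F'$. Only cones $G''$ with $w_{G''}\le w_G$ occur, and equality forces $G''=G'$. Every wall separating $b$ from $b_{G'}$ also separates $b$ from $b_G$. So this component strictly lowers the filtration unless $b_{G'}=b_G$. In that case $\sigma_{b,G'}=\sigma_{b,G}$, and the component is the identity times the simplicial sign.

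The associated graded complex is thus a direct sum, over chambers $c=wa$, of complexes $K_c\otimes_{\mathbb Z}1_a1_{w^{-1}\mathbf i}A$. Here $K_c$ has as basis the set $\mathcal G$ of $\mathbf i$-positive cones $G$ with $b_G=c$. Its differential is the simplicial boundary with the terms outside $\mathcal G$ omitted. It suffices to contract $K_c$, and we may assume $\mathcal G\ne\varnothing$.

Choose an equation $\varphi$ for each wall so that $\varphi>0$ on $c$. Then $R=\operatorname{rec}(c)$ is defined by the inequalities $\bar\varphi\ge0$. Since $\ell\ge1$, every hyperplane of $\Sigma$ occurs among the $\ker\bar\varphi$. So $R$ is a cone of $\Sigma$, and it is simplicial. By the description of $b_G$ in Section 2.4, we have $b_G=c$ if and only if
$$G\subseteq R,\quad\text{and}\quad\bar\varphi|_G\ne0\text{ whenever }\varphi<0\text{ on }b.\tag{5.1}$$

By hypothesis there is an $\mathbf i$-positive ray $\rho\in\operatorname{rec}(b)$. We claim that $\rho$ lies in the span of $R$. If $\bar\varphi$ vanishes on $R$, then (5.1) and $\mathcal G\ne\varnothing$ show that $\varphi>0$ on $b$. Hence $\bar\varphi(\rho)\ge0$. Adding a large multiple of an interior vector of $R$ to $\rho$ therefore gives a vector of $R$, which proves the claim.

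Write $\rho=\sum n_\gamma\gamma$, summing over the rays of $R$. Every ray with $n_\gamma<0$ belongs to every $G\in\mathcal G$. To see this, choose $\bar\varphi$ defining the facet of $R$ opposite to $\gamma$. Then $\bar\varphi(\rho)<0$, so $\varphi<0$ on $b$, and (5.1) forces $\gamma\in G$.

In particular, all rays with $n_\gamma<0$ are $\mathbf i$-positive. Since $\rho$ is $\mathbf i$-positive, there must be an $\mathbf i$-positive ray $\gamma_0$ of $R$ with $n_{\gamma_0}>0$.

Adding $\gamma_0$ to a cone preserves $\mathcal G$. Removing it does too. Indeed, suppose that $\varphi<0$ on $b$ and $\bar\varphi(\gamma_0)>0$. Since $\bar\varphi(\rho)\le0$, some ray $\gamma$ has $n_\gamma<0$ and $\bar\varphi(\gamma)>0$. That ray remains in the cone, so (5.1) still holds. Consequently, adjoining $\gamma_0$ with the usual sign is a contracting homotopy of $K_c$. ∎

*Proof of Theorem 5.2.* By Lemma 5.5, the homology of $C$ is a left $A^\chi$-module. Over a field it is finitely generated, hence finite dimensional by Lemma 5.3. The complex $C$ commutes with change of the ground ring and consists of finitely generated projective $P$-modules in degrees $0,\dots,d$. By Lemma 5.4, it resolves $A^\chi$.

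Now consider
$$\mathcal W=\mathcal W\otimes_AC^0\longrightarrow\mathcal W\otimes_AC\longrightarrow\mathcal W\otimes_AA^\chi=A^\chi.$$
The last equality holds because $C^1\otimes_AA^\chi=0$. The second arrow is a quasi-isomorphism, since $\mathcal W$ is a complex of projective right $A$-modules in nonnegative degrees.

The cokernel of the first arrow has a finite filtration whose subquotients are shifts of $\mathcal W\otimes_AC^n$ with $n>0$. Each is a direct sum of complexes $\mathcal We$, where $e$ is an unsteady idempotent occurring in some $e_\gamma$. A cycle $y\in\mathcal We$ equals $\pm\partial(y\theta_\gamma)$, and $y\theta_\gamma\in\mathcal We$. So these complexes are exact, and the first arrow is also a quasi-isomorphism. ∎

### 5.3 Consequences and sharpness

**Corollary 5.6.**

*(a) The algebra $\bar A$ is flat over $\Bbbk$. If all the polynomials are monic, it is finitely generated projective. In particular, the steadied quotient of a weighted KLRW algebra over $\mathbb Z$ is free of finite rank, for every quiver and every generic pressure.*

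*(b) The projective dimension of $\bar A$ over $A$ is at most $d$. It equals $d$ if $\Bbbk$ is a field and $\bar A\ne0$.*

*(c) For $A^\chi$-modules $M,N$ and all $n$, we have $\operatorname{Ext}^n_{A^\chi}(M,N)\simeq\operatorname{Ext}^n_A(M,N)$.*

*Proof.* Part (a) follows from Lemmas 5.3 and 5.4. The bound in (b) is given by the resolutions $\mathcal A$ and $C$. For equality, note that projective $A$-modules are projective over $P$, while a nonzero finite dimensional $P$-module has projective dimension $d$.

For (c), we have $\operatorname{Hom}_A(C^n,N)=0$ for $n>0$. Hence $\operatorname{Ext}_A^n(A^\chi,N)=0$ for $n>0$, and a free $A^\chi$-resolution of $M$ computes both sides. ∎

**Remark 5.7.** Unlike $\mathcal A$, the algebra $\mathcal W$ is unbounded. Its quotient by $\mathcal W^{>d}+\partial\mathcal W^{d+1}$ is a DG-algebra of length $d$ with the same homology. The top term is a $d$th syzygy of $A^\chi$, so it is projective on each side by Corollary 5.6(b). Theorem 4.3(b) passes to these quotients.

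Finally, we determine exactly when the DG-enhanced Hecke algebra is a resolution. The unit ideal is taken to have infinite grade.

**Proposition 5.8.** *Let $\Bbbk$ be Noetherian, and take a datum with one label and trivial weighting. Let $g\in\Bbbk[u]$ be arbitrary, and let $\mathfrak c$ be the ideal generated by its coefficients. Then the homology of $\mathcal A$ is concentrated in degree $0$ if and only if $\operatorname{grade}\mathfrak c\ge d$.*

*Proof.* The grade of $\mathfrak c$ is the infimum of the depths of $P_{\mathfrak p}$ over primes $\mathfrak p\supseteq\mathfrak cP$. At any other prime, $\mathcal A_{\mathfrak p}$ is exact in positive degrees by Theorem 5.1, because inverting a coefficient makes $g$ admissible.

Suppose that $\operatorname{grade}\mathfrak c\ge d$ and that the higher homology is nonzero. Localizing at a minimal prime of its support contradicts the acyclicity lemma.

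Conversely, suppose that the higher homology vanishes, and let $\mathfrak p\supseteq\mathfrak cP$. Since $\partial\mathcal A\subseteq\mathfrak c\mathcal A$, the complex $\mathcal A_{\mathfrak p}$ is a minimal free resolution. Its term of degree $d$ is nonzero by Proposition 3.2. The Auslander–Buchsbaum formula gives $\operatorname{depth}P_{\mathfrak p}\ge d$. ∎
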